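# The $A_2$ theorem on spaces of homogeneous type from the layer-cake formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a Calderón–Zygmund operator on a space of homogeneous type has norm at most $C[w]_{A_2}$ on $L^2(w)$. We cover each level set of $|Tf|$ by Vitali's lemma and integrate over the levels. The proof uses no dyadic cubes, Whitney decompositions or sparse families, and no iteration of a local estimate.

## 1. Introduction

### The theorem

Let $(X,\rho,\mu)$ be a space of homogeneous type. Thus $\rho$ is symmetric, vanishes exactly on the diagonal, and satisfies $\rho(x,z)\le\kappa(\rho(x,y)+\rho(y,z))$ for some $\kappa\ge1$. The measure $\mu$ is Borel, the balls $B(x,r)=\{z:\rho(x,z)<r\}$ are measurable, and
$$0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty .$$
The space may be bounded and may have atoms. Integrals are with respect to $\mu$ unless indicated otherwise.

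Put $V(y,z)=\mu(B(y,\rho(y,z)))$. A *Calderón–Zygmund operator* is a bounded linear operator $T$ on $L^2(\mu)$ such that, for bounded $f$ of bounded support,
$$Tf(x)=\int K(x,z)f(z)\,d\mu(z)\qquad\text{for a.e. }x\notin\operatorname{supp}f .$$
The kernel is required to satisfy, for some $C_K,c,\eta>0$ and all $y\neq z$,
$$|K(y,z)|\le \frac{C_K}{V(y,z)},$$
and, whenever $\rho(x,y)\le c\,\rho(y,z)$,
$$|K(x,z)-K(y,z)|+|K(z,x)-K(z,y)|\le\Big(\frac{\rho(x,y)}{\rho(y,z)}\Big)^{\eta}\frac{C_K}{V(y,z)} .$$

Write $\langle h\rangle_B=\mu(B)^{-1}\int_B|h|$, with the absolute value included. A weight $w$ is a locally integrable, a.e. positive function. We put $w(B)=\int_Bw$ and $[w]_{A_2}=\sup_B\langle w\rangle_B\langle w^{-1}\rangle_B$.

**Theorem.** *For every Calderón–Zygmund operator $T$ on $X$ and every $w\in A_2$,*
$$\|Tf\|_{L^2(w)}\le C(T,X)\,[w]_{A_2}\,\|f\|_{L^2(w)} .$$

This is the main theorem of Anderson and Vagharshakyan [AV].

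### Previous proofs

In $\mathbb R^n$ the theorem is due to Hytönen [H]. Nazarov, Reznikov and Volberg [NRV] treated doubling metric spaces with random dyadic lattices. The proof in [AV] adapts Lerner's local mean oscillation argument [L2].

Lacey [La] found a more elementary recursive proof in $\mathbb R^n$, which was simplified by Lerner [L3] and by Lerner and Ombrosi [LO]. Versions for general spaces are due to Volberg and Zorin-Kranich [VZ], Karagulyan [K] and Lorist [Lo].

The simplest proof of the theorem that I know is the Lerner–Ombrosi argument, carried to $X$ in [Lo]. It has the following steps.

1. Construct dyadic cubes and adjacent dyadic systems on $X$ [Ch, HK].
2. Prove a weak type bound for a grand maximal truncation operator.
3. Apply a local Calderón–Zygmund decomposition to an exceptional set in a cube.
4. Iterate, check that the resulting family is sparse, and sum over its generations.
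5. Pass from one cube to $X$ by a partition argument.
6. Estimate the sparse operator on $L^2(w)$, as in [CMP].

Conde-Alonso, Di Plinio, Parissis and Vempati [CDPV] avoid dyadic cubes. They instead construct a sparse family of balls from Whitney coverings, and use uniform bounds for truncations of $T$.

### What is new

The new contribution is the proof. It keeps the Cauchy–Schwarz argument behind step 6 and replaces steps 1–5 by two elementary facts about individual balls.

* **Intermediate values (Lemma 2).** For a level $\lambda<|Tf(y)|$, there is a ball around $y$ on most of which $|Tf|$ equals $\lambda$ up to a *single* average of $f$. No tail of larger averages appears. (The lowest levels are treated separately if $\mu(X)<\infty$.)
* **Factorization (Lemma 3).** There are functions $F,G$ that dominate the averages of $f,g$ on most of every ball, while $FG\lesssim\sup_B\langle f\rangle_B\langle g\rangle_B1_B$.

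The layer-cake formula combines these facts in a few lines. The only covering argument is Vitali's lemma, which is already needed for the Hardy–Littlewood maximal theorem. The proof is therefore essentially the same on $X$ as on the real line.

Several of the papers above prove more than the Theorem, such as pointwise sparse bounds or results for Dini kernels. I make no claim about those extensions.

### What is quoted

We use three classical facts, none of which involves weights.

* **Open balls** [MS]. There is a quasi-metric comparable to $\rho$ whose balls are open. Passing to it preserves our hypotheses, with new constants, and changes $[w]_{A_2}$ by a factor depending only on $X$. We therefore assume that balls are open.
* **Lebesgue differentiation** (see [AM, Theorem 3.14]). If $h$ is integrable on balls, then a.e. $y$ is a Lebesgue point, meaning that $\langle h-h(y)\rangle_{B(y,r)}\to0$ as $r\to0$.
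* **Weak type $(1,1)$** [CW, Chapter III]. There is $W=W(T,X)>0$ such that $s\,\mu\{|Th|>s\}\le W\|h\|_1$ for all $s>0$ and $h\in L^1\cap L^2$.

## 2. Notation and Vitali's lemma

Fix $A=\max(3\kappa^2,\,1/c,\,4^{1/\eta})$. From now on a *ball* is a set $B=B(x,A^j)$ with a specified centre $x$ and *scale* $j\in\mathbb Z$. Put $B^*=B(x,A^{j+1})$, and fix $D$ such that $\mu(B^*)\le D\mu(B)$ for all balls. Since $A\ge3\kappa^2$,
$$B'\cap B\ne\emptyset\ \text{ and }\ \operatorname{scale}(B')\le\operatorname{scale}(B)\quad\Longrightarrow\quad B'\subset B^*. \tag{1}$$

A property holds *on most of $B$* if it holds on $B$ outside a set of measure at most $\mu(B)/4$. Unions of balls are open, so the suprema over balls used below are measurable.

**Lemma 1 (Vitali).** *Let $\varphi,\psi\ge0$ be measurable. If every ball of a family $\mathcal B$ satisfies $\int_{B^*}\varphi\le\int_B\psi$, then $\int_{\bigcup\mathcal B}\varphi\le\int_X\psi$.*

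*Proof.* By monotone convergence we may assume that all scales are at most $n$. For $j=n,n-1,\dots$, select a maximal disjoint collection among the balls of $\mathcal B$ of scale $j$ that miss all balls selected earlier. The selected balls are disjoint and have positive measure, so there are countably many. By (1), their enlargements $B^*$ cover $\bigcup\mathcal B$. Sum the hypothesis over the selected balls. ∎

For a weight $v$, define as in [NTV]
$$M_vh(x)=\sup_{B\ni x}\frac1{v(B^*)}\int_B|h|v .$$
Lemma 1 with $\varphi=sv$ and $\psi=|h|v$ gives $s\,v\{M_vh>s\}\le\int|h|v$. Since $M_v$ is also a contraction on $L^\infty$, the usual splitting at height $s/2$ gives
$$\|M_vh\|_{L^2(v)}^2\le\int_0^\infty 4\int_{\{|h|>s/2\}}|h|v\,d\mu\,ds=8\|h\|_{L^2(v)}^2 . \tag{2}$$
The case $v=1$ of the weak bound shows that $Mh(x)=\sup_{B\ni x}\langle h\rangle_B$ satisfies
$$s\,\mu\{Mh>s\}\le D\|h\|_1 . \tag{3}$$

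## 3. The two lemmas

Fix bounded functions $f$ and $g\ge0$ of bounded support. Set
$$\mathcal M(x)=\sup_{B\ni x}\langle f\rangle_B\langle g\rangle_B,\qquad m=\frac{\|f\|_1}{\mu(X)},\qquad L=4D(C_K+W),\qquad N=8D^3,$$
where $m=0$ if $\mu(X)=\infty$.

**Lemma 2 (intermediate values).** *Let $y$ be a Lebesgue point of $Tf$, and let $Lm<\lambda<|Tf(y)|$. Then there is a ball $B$ centred at $y$ such that*
$$\big||Tf|-\lambda\big|\le2L\langle f\rangle_{B^*}\quad\text{on most of }B .$$

*Proof.* Let $B_j=B(y,A^j)$ and define the numbers
$$a_j=\langle f\rangle_{B_j},\qquad p_j=\sup_{i\ge j}2^{j-i}a_i,\qquad t_j=\int_{X\setminus B_j}K(y,z)f(z)\,d\mu(z).$$
They are finite, and $p_j=\max(a_j,\tfrac12p_{j+1})$. We first check two standard estimates:
$$|t_j-t_{j+1}|\le\tfrac12Lp_{j+1}, \tag{4}$$
$$|Tf-t_j|\le Lp_j\quad\text{on most of }B_{j-1}. \tag{5}$$

For $z\in B_i\setminus B_{i-1}$ we have $V(y,z)\ge\mu(B_i)/D$. The size condition thus gives $|t_j-t_{j+1}|\le C_KDa_{j+1}$, which implies (4).

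If moreover $i>j$ and $x\in B_{j-1}$, then $\rho(x,y)/\rho(y,z)\le A^{j-i}\le c$. Since $A^\eta\ge4$, the smoothness condition gives, for a.e. $x\in B_{j-1}$,
$$|T(f1_{X\setminus B_j})(x)-t_j|\le C_KD\sum_{i>j}4^{j-i}a_i\le C_KD\,p_j .$$
By the weak type bound, $|T(f1_{B_j})|\le4DWa_j$ outside a set of measure at most $\mu(B_j)/(4D)\le\mu(B_{j-1})/4$. Adding these two bounds proves (5).

Now consider the sequence
$$u_j=|t_j|+Lp_j .$$
By (5), $|Tf|\le u_j$ on most of $B_{j-1}$. Since $y$ is a Lebesgue point and $|Tf(y)|>\lambda$, this forces $u_j>\lambda$ for all sufficiently negative $j$. As $j\to+\infty$, we have $t_j=0$ eventually and $a_j\to m$, so $u_j\to Lm<\lambda$. Hence there is a $j$ with $u_{j+1}\le\lambda<u_j$.

For this $j$, (4) gives
$$|t_j|+\tfrac12Lp_{j+1}\ \le\ u_{j+1}\ \le\ \lambda\ <\ |t_j|+Lp_j .$$
In particular $p_j>\frac12p_{j+1}$, and therefore $p_j=a_j$. The same line then shows that $0\le\lambda-|t_j|<La_j$. By (5), the ball $B=B_{j-1}$ has the required property. ∎

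**Lemma 3 (factorization).** *There are measurable $F,G\ge0$ with $FG\le N^2\mathcal M$ such that, for every ball $B$, the inequalities*
$$F\ge\langle f\rangle_{B^*},\qquad G\ge\langle g\rangle_{B^*}$$
*hold simultaneously on most of $B$.*

*Proof.* Let $f_j(x)$ be the supremum of $\langle f\rangle_B$ over the balls $B\ni x$ of scale at most $j$. Define $g_j$ likewise. Both increase with $j$. Put
$$E_j=\{f_jg_j\le N^2\mathcal M\},\qquad F=\sup_jf_j1_{E_j},\qquad G=\sup_jg_j1_{E_j}.$$
On $E_i\cap E_j$ we have $f_ig_j\le f_kg_k\le N^2\mathcal M$, where $k=\max(i,j)$. Hence $FG\le N^2\mathcal M$.

Given $B$, let $j$ be the scale of $B^*$ and let $R=B^{**}$. By (1), $f_j\le M(f1_R)$ on $B$. By (3), it follows that $f_j\le N\langle f\rangle_R$ on $B$ outside a set of measure at most $D\mu(R)/N\le\mu(B)/8$. The same holds for $g$. So, on most of $B$,
$$f_jg_j\le N^2\langle f\rangle_R\langle g\rangle_R\le N^2\mathcal M .$$
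These points belong to $E_j$. At each of them, $F\ge f_j\ge\langle f\rangle_{B^*}$ and $G\ge g_j\ge\langle g\rangle_{B^*}$. ∎

## 4. Proof of the Theorem

**Step 1: one level.** For $\lambda>Lm$, let
$$S_\lambda=\big\{x:\ \big||Tf(x)|-\lambda\big|\le2LF(x)\big\}.$$
The balls given by Lemma 2 cover $\{|Tf|>\lambda\}$ up to a null set. Let $B$ be one of them. The conclusions of Lemmas 2 and 3 hold together on a subset of $B$ of measure at least $\mu(B)/2$. This subset lies in $S_\lambda$, and $G\ge\langle g\rangle_{B^*}$ on it. Hence
$$\int_{B^*}g\le D\mu(B)\langle g\rangle_{B^*}\le2D\int_BG\,1_{S_\lambda}.$$
By Lemma 1,
$$\int_{\{|Tf|>\lambda\}}g\le2D\int_{S_\lambda}G . \tag{6}$$

**Step 2: integration over the levels.** For fixed $x$, the levels $\lambda$ with $x\in S_\lambda$ lie in an interval of length $4LF(x)$. By (6) and Tonelli's theorem,
$$\int|Tf|\,g=\int_0^\infty\!\!\int_{\{|Tf|>\lambda\}}g\,d\mu\,d\lambda\le Lm\|g\|_1+8DL\int FG .$$
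We also have $m\|g\|_1\le\int\mathcal M$. This is trivial if $\mu(X)=\infty$. Otherwise, letting the balls increase to $X$ shows that $\mathcal M\ge m\|g\|_1/\mu(X)$ everywhere. Since $FG\le N^2\mathcal M$, we obtain
$$\int|Tf|\,g\le C_0\int\mathcal M,\qquad C_0=L(1+8DN^2). \tag{7}$$

**Step 3: the weight.** Let $\sigma=w^{-1}$. For every ball $B$,
$$\langle f\rangle_B\langle g\rangle_B=\frac{\sigma(B^*)\,w(B^*)}{\mu(B)^2}\cdot\frac{\int_B|f|}{\sigma(B^*)}\cdot\frac{\int_Bg}{w(B^*)} .$$
The first factor is at most $D^2[w]_{A_2}$, so
$$\mathcal M\le D^2[w]_{A_2}\,M_\sigma(fw)\,M_w(g\sigma).$$
Insert this in (7), write $1=\sigma^{1/2}w^{1/2}$, and apply Cauchy–Schwarz and (2):
$$
\begin{aligned}
\int|Tf|\,g&\le C_0D^2[w]_{A_2}\,\|M_\sigma(fw)\|_{L^2(\sigma)}\,\|M_w(g\sigma)\|_{L^2(w)}\\
&\le8C_0D^2[w]_{A_2}\,\|f\|_{L^2(w)}\,\|g\|_{L^2(\sigma)} .
\end{aligned}
$$
Taking the supremum over bounded $g\ge0$ of bounded support with $\|g\|_{L^2(\sigma)}\le1$ gives
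$$\|Tf\|_{L^2(w)}\le8C_0D^2\,[w]_{A_2}\,\|f\|_{L^2(w)} .$$

Bounded functions of bounded support are dense in $L^2(w)$, so $T$ extends to $L^2(w)$ with this bound. The extension agrees with $T$ on $L^2(\mu)\cap L^2(w)$, because the truncations of such a function converge in both spaces. ∎

## 5. Sources of the ideas

Estimate (5) is the usual splitting into near and far parts, as used in [L2, AV]. Estimating a singular integral one level set at a time goes back to the good-$\lambda$ method [CF].

With the choice $F=Mf$, $G=Mg$, Steps 1 and 2 give $\int|Tf|g\lesssim\int Mf\,Mg$. In $\mathbb R^n$ this is an inequality of Lerner [L1]. Estimating the two maximal functions separately yields only $[w]_{A_2}^2$, and Lemma 3 removes this loss. Lemma 3 can be applied because Lemma 2 has no tail. In [L2, AV], that tail is what requires the analysis of operators of arbitrarily large complexity.

The function $\mathcal M$ is the bilinear maximal function of [LOPTT]. Inequality (7) is a known consequence of sparse domination; see [CDO] for the relation between sparse forms and such maximal functions. What is new here is its direct proof.

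Step 3 is the argument of Cruz-Uribe, Martell and Pérez [CMP], written for $\mathcal M$. Lerner [L4] uses it in this form for one-sided operators on the line, after proving the analogue of (7) by a sparse recursion.
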